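# A sharp flux–area bound for the magnetic Neumann Laplacian on planar domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colbois and Savo proved that $\lambda_1(\Omega,A)|\Omega|\le 544\pi n$ for the magnetic Neumann Laplacian with a closed potential $A$ on a planar domain with $n$ holes. We prove
$$\lambda_1(\Omega,A)\,|\Omega|\le 4\pi\sum_{j=1}^n\operatorname{dist}(\Phi_j,\mathbb Z)\le 2\pi n,$$
where $\Phi_j$ is the flux around the $j$-th hole, and we show that the constant $4\pi$ is optimal. The inequality extends, again with the optimal constant, to arbitrary magnetic fields. We also obtain Kröger-type bounds for all higher eigenvalues.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a bounded connected open set with smooth boundary, and let $H_1,\dots,H_n$ ($n\ge0$) be its holes. Let $A$ be a smooth real vector field on $\overline\Omega$, identified with a $1$-form, and put $\nabla_A=\nabla-iA$. The magnetic Neumann eigenvalues $\lambda_1\le\lambda_2\le\cdots$ are those of the form $\int_\Omega|\nabla_Au|^2$ on $H^1(\Omega;\mathbb C)$. Set
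$$\Phi_j=\frac1{2\pi}\oint_{\partial H_j}A,\qquad \nu_j=\operatorname{dist}(\Phi_j,\mathbb Z)\in[0,\tfrac12].$$

### Previous results

For closed $A$, Colbois and Savo [CS, Theorem 1] proved
$$\lambda_1|\Omega|\le544\pi\,n.\tag{1}$$
They also gave examples with all $\nu_j=\nu$ and $\lambda_1|\Omega|\ge\frac{\pi}{256}n\nu^2$. To my knowledge, (1) is the best previous bound valid for any number of holes and independent of the shape of $\Omega$. The following results are related.

- For a single Aharonov–Bohm pole, Colbois, Provenzano and Savo [CPS] showed that the disc with a central pole maximizes $\lambda_1|\Omega|$.
- Michetti, Provenzano and Savo [MPS] obtained sharp bounds for one or two poles on simply connected surfaces, under a curvature bound. They also showed that on general surfaces no bound in terms of area and flux alone exists.
- For closed $A$, Colbois, El Soufi, Ilias and Savo [CEIS] bounded $\lambda_1|\Omega|$ by the squared $L^2$ distance from the harmonic part of $A$ to the integral harmonic forms. This quantity diverges when a hole with non-integer flux shrinks.
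- For nonzero fields, Erdős [E] bounded $\lambda_1$ on a fixed compact surface in terms of the $L^1$ norm of the field. Colbois, Léna, Provenzano and Savo [CLPS] proved $\lambda_1<\sup|\operatorname{curl}A|$ on simply connected domains, and Kröger-type bounds for constant fields.

### New results

Define
$$m=\int_\Omega|\operatorname{curl}A|+2\pi\sum_{j=1}^n\nu_j .$$
If $m=0$, the operator is gauge equivalent to the ordinary Neumann Laplacian. We therefore assume $m>0$.

**Theorem 1.** *For all $\Omega$ and $A$ as above,*
$$\lambda_1(\Omega,A)\,|\Omega|<2m.\tag{2}$$
*In particular, if $A$ is closed, then*
$$\lambda_1(\Omega,A)\,|\Omega|<4\pi\sum_{j=1}^n\operatorname{dist}(\Phi_j,\mathbb Z)\le2\pi n.\tag{3}$$

**Theorem 2.** *The constant $4\pi$ in (3) is optimal. More precisely, there is an absolute constant $C$ with the following property. For every $\nu\in(0,\frac18]$ there are smooth domains with an arbitrarily large number $n$ of holes, and closed potentials with flux $\nu$ around each hole, such that*
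$$\lambda_1(\Omega,A)\,|\Omega|\ge4\pi n\nu\,\bigl(1-C\nu\log\tfrac1\nu\bigr).$$
*The constant $2$ in (2) is also optimal within the class of convex domains and nonnegative fields.*

**Theorem 3.** *For every $k\ge1$,*
$$\frac{|\Omega|}{k}\sum_{i=1}^k\lambda_i\le2\pi k+\sqrt{2\pi km}+2m,\tag{4}$$
$$|\Omega|\,\lambda_{k+1}\le8\pi k+4\sqrt{\pi km}+4m.\tag{5}$$

Setting $m=0$ in (4) and (5) gives Kröger's inequalities [K]. The coefficient of $k$ in (4) is optimal by Weyl's law, and the coefficient of $m$ is optimal by Theorem 2.

Since (3) does not depend on the size of the holes, it also holds, as a non-strict inequality, for the punctured domains of [CS].

Even if one ignores the fluxes, (3) improves (1) by a factor $272$. We do not determine the best constant $C_*$ in the flux-independent bound $\lambda_1|\Omega|\le C_*n$, but we obtain
$$1.358\,\pi<C_*\le2\pi .$$
The lower bound comes from the annulus $\{\eta<|x|<1\}$ with flux $\frac12$. Separation of variables reduces its ground state problem to $-v''=\lambda v$, with $2rv'=v$ at $r=\eta$ and $r=1$. As $\eta\to0$ we get $\lambda_1\to x_0^2$, where $x_0=1.1655\ldots$ is the first positive root of $\tan x=2x$.

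### Method

We screen the magnetic field by a two-phase obstacle problem. This splits the potential into a part $-\nabla^\perp w$ and a part whose field $B$ is bounded. The first part is handled by the amplitude $e^{-|w|}$, in the spirit of Aharonov and Casher [AC]. The second is handled by averaging Gaussian trial states over their centres. (For constant fields, an average of Landau states is used in [CLPS].)

Because $B$ is not constant, the two parts interact. The main point is a choice of gauge, depending on the centre of the Gaussian, in which this interaction can be absorbed with no loss in the constant.

**Notation.** We write $z^\perp=(-z_2,z_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $\operatorname{curl}X=\partial_1X_2-\partial_2X_1$. Thus $\operatorname{curl}(X^\perp)=\operatorname{div}X$ and $\operatorname{curl}\nabla^\perp=\Delta=\partial_1^2+\partial_2^2$. In the absence of boundary terms, $\int\nabla^\perp f\cdot X=-\int f\operatorname{curl}X$. The dot product is bilinear. Finally,
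$$\gamma(z)=\frac1{2\pi}e^{-|z|^2/2},\qquad \mathbb Ef=\int_{\mathbb R^2}f(z)\gamma(z)\,dz .$$

## 2. A gauge adapted to Gaussians

Define two nonnegative kernels supported in the unit disc:
$$K=\frac1\pi\mathbf 1_{\{|x|<1\}},\qquad \Gamma=\frac1{4\pi}\bigl(|x|^2-1-\log|x|^2\bigr)\mathbf 1_{\{|x|<1\}}.$$
Direct computation gives
$$-\Delta\Gamma=\delta_0-K,\qquad\int K=1,\qquad\int\Gamma=\frac18.\tag{6}$$
For $\xi\in\mathbb R^2$ put $s=|\xi|^2$ and $\kappa=\widehat K(\xi)=\int K(x)e^{-i\xi\cdot x}dx$. Then $\widehat\Gamma(0)=\frac18$, and $\widehat\Gamma(\xi)=(1-\kappa)/s$ for $\xi\neq0$.

**Lemma 4.** *Let $\xi\ne0$ and $\omega=(1-e^{-s})/s$. Then $\kappa^2/\omega+2\kappa\le3$.*

*Proof.* Let $X,X'$ be independent random variables with density $\frac2\pi\sqrt{1-x^2}$ on $[-1,1]$. Then $\kappa$ is the mean of $\cos(\sqrt sX)$, and $\kappa^2$ is the mean of $\cos(\sqrt s(X+X'))$. The second and fourth moments of $X$ are $\frac14$ and $\frac18$. Those of $X+X'$ are $\frac12$ and $\frac58$. The inequalities $\cos x\le1-\frac{x^2}2+\frac{x^4}{24}$ and $x\coth x\le1+\frac{x^2}3$ give
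$$\kappa\le1-\frac s8+\frac{s^2}{192},\qquad\kappa^2\le1-\frac s4+\frac{5s^2}{192},\qquad\frac1\omega=\frac s2+\frac s2\coth\frac s2\le1+\frac s2+\frac{s^2}{12}.$$
Hence
$$\frac{\kappa^2}\omega+2\kappa\le3-\frac{s^2}{2304}\,(12+18s-5s^2),$$
which is at most $3$ for $s\le4$.

The density of $X$ has total variation $4/\pi$, so integration by parts gives $|\kappa|\le4/(\pi\sqrt s)$. For $s\ge4$ it follows that
$$\frac{\kappa^2}\omega+2\kappa\le\frac{16}{\pi^2(1-e^{-4})}+\frac4\pi<1.66+1.28<3.\qquad\square$$

**Lemma 5.** *For every $\xi\in\mathbb R^2$ there is a smooth map $\alpha_\xi:\mathbb R^2\to\mathbb C^2$, with $\alpha_{-\xi}=\overline{\alpha_\xi}$, such that*

(a) $\operatorname{curl}_z\bigl(e^{i\xi\cdot z}\alpha_\xi(z)\bigr)=e^{i\xi\cdot z}$;

(b) $i\xi^\perp\cdot\mathbb E\alpha_\xi=1-\widehat K(\xi)$ *and* $\mathbb E[z^\perp\cdot\alpha_\xi]=\widehat K(\xi)$;

(c) $\mathbb E|\alpha_\xi|^2\le4\widehat\Gamma(\xi)$.

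*Proof.* For $\xi=0$ take $\alpha_0=z^\perp/2$. For $\xi\ne0$ put
$$f_r(z)=e^{ir\xi\cdot z-(1-r^2)s/2},\qquad\varphi=\int_0^1rf_r\,dr,$$
$$V=-\gamma^{-1}\nabla^\perp(\gamma\varphi)=\int_0^1r\,(z-ir\xi)^\perp f_r\,dr .$$
Then
$$\operatorname{curl}V=\int_0^1r\,(2+ir\xi\cdot z+r^2s)f_r\,dr=\int_0^1\partial_r(r^2f_r)\,dr=e^{i\xi\cdot z}.$$
We have the elementary integrals
$$\mathbb E[e^{-i\xi\cdot z}f_r]=e^{-(1-r)s},\qquad\mathbb E[(z-ir\xi)e^{-i\xi\cdot z}f_r]=-i\xi\,e^{-(1-r)s},\qquad\int_0^1re^{-(1-r)s}dr=\frac{1-\omega}s .$$
Let $Y=e^{-i\xi\cdot z}V$, and let $Z=-i\xi^\perp/s$, a constant vector with $|Z|^2=1/s$. Then $\mathbb EY=(1-\omega)Z$. Integration by parts gives
$$\mathbb E|Y|^2=-\int\nabla^\perp(\gamma\varphi)\cdot\overline V=\mathbb E[\varphi\,e^{-i\xi\cdot z}]=\frac{1-\omega}s .$$
Consequently $\mathbb E|Y-\mathbb EY|^2=\omega(1-\omega)/s$. Now define
$$\alpha_\xi=\frac\kappa\omega\,Y+\Bigl(1-\frac\kappa\omega\Bigr)Z .$$
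Since $i\xi^\perp\cdot Z=1$, both $Y$ and $Z$ satisfy (a). Hence so does $\alpha_\xi$.

We have $\mathbb E\alpha_\xi=(1-\kappa)Z$, which gives the first identity in (b). Property (a) reads $\operatorname{curl}\alpha_\xi+i\xi^\perp\cdot\alpha_\xi=1$. Gaussian integration by parts therefore gives $\mathbb E[z^\perp\cdot\alpha_\xi]=\mathbb E\operatorname{curl}\alpha_\xi=\kappa$.

Finally, by Lemma 4,
$$s\,\mathbb E|\alpha_\xi|^2=(1-\kappa)^2+\frac{\kappa^2(1-\omega)}{\omega}=1-2\kappa+\frac{\kappa^2}\omega\le4(1-\kappa).\qquad\square$$

Let $S$ be an open square and $\mathbb T$ the torus obtained by identifying its opposite sides. We regard functions on $\mathbb T$ as periodic functions on $\mathbb R^2$.

**Lemma 6.** *Let $B\in L^2(\mathbb T)$ be real, and put $\beta=K*B$ and $h=\Gamma*B$. There is a real vector field $a=a(x,z)$ in $L^2(\mathbb T\times\mathbb R^2,\,dx\,\gamma(z)dz)$ such that*

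(a) *for almost every $y\in\mathbb R^2$, the field $a_y(x)=a(x,x-y)$ lies in $L^2(S)$ and satisfies $\operatorname{curl}a_y=B$ in $S$;*

(b) $\operatorname{curl}(\mathbb Ea)=B-\beta$ *and* $\mathbb E|a|^2\ge\frac12\beta^2$ *on* $\mathbb T$;

(c) $\int_{\mathbb T}\mathbb E|a|^2\le4\int_{\mathbb T}Bh$.

*Proof.* Expand $B=\sum_\xi B_\xi e^{i\xi\cdot x}$ in a Fourier series and set
$$a(x,z)=\sum_\xi B_\xi e^{i\xi\cdot x}\alpha_\xi(z).$$
By Parseval's identity, Lemma 5(c) and $\widehat\Gamma\le\frac18$, this series converges in the stated space and satisfies (c). Its sum is real because $\alpha_{-\xi}=\overline{\alpha_\xi}$.

Lemma 5(b) gives $\operatorname{curl}\mathbb Ea=B-\beta$ and $\mathbb E[z^\perp\cdot a]=\beta$. Since $\mathbb E|z|^2=2$, the Cauchy–Schwarz inequality completes the proof of (b).

Let $a^N$ and $B^N$ be the partial sums over $|\xi|\le N$. By Lemma 5(a), $\operatorname{curl}a^N_y=B^N$ for every $y$. Moreover,
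$$\int_{\mathbb R^2}\int_S|a^N_y(x)-a_y(x)|^2\gamma(x-y)\,dx\,dy\longrightarrow0 .$$
Along a subsequence, therefore, $a_y^N\to a_y$ in $L^2(S)$ for almost every $y$. This proves (a). $\square$

## 3. The trial states

The next lemma is the standard existence statement for the two-phase obstacle problem (compare [BBC]). We include its proof.

**Lemma 7.** *Let $F\in L^2(\mathbb T)$ be real and let $\theta|\mathbb T|>\int_{\mathbb T}|F|$. There are real functions $w\in H^1(\mathbb T)$ and $B\in L^\infty(\mathbb T)$ with*
$$-\Delta w+B=F,\qquad|B|\le\theta,\qquad Bw=\theta|w|.\tag{7}$$

*Proof.* For $0<\varepsilon<1$ consider the convex functional
$$w\longmapsto\int_{\mathbb T}\Bigl(\tfrac12|\nabla w|^2+\theta\sqrt{w^2+\varepsilon^2}-Fw\Bigr).$$
Let $\bar w$ be the mean of $w$. By Poincaré's inequality, the functional is at least
$$\tfrac12\|\nabla w\|_2^2-C\|F\|_2\|\nabla w\|_2+(\theta|\mathbb T|-\|F\|_1)|\bar w| .$$
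So it has a minimizer $w_\varepsilon$, bounded in $H^1$ uniformly in $\varepsilon$. The minimizer solves $-\Delta w_\varepsilon+B_\varepsilon=F$, where $B_\varepsilon=\theta w_\varepsilon/\sqrt{w_\varepsilon^2+\varepsilon^2}$.

Along a sequence $\varepsilon\to0$, we have $w_\varepsilon\to w$ weakly in $H^1$ and strongly in $L^2$, and $B_\varepsilon\to B$ weak-$*$ in $L^\infty$. The first two statements in (7) follow. Since $B_\varepsilon w_\varepsilon\ge\theta(|w_\varepsilon|-\varepsilon)$, we also get $\int Bw\ge\theta\int|w|$. Together with $|B|\le\theta$, this gives the third. $\square$

All our upper bounds follow from the next proposition. Norms without a subscript are in $L^2(\Omega)$.

**Proposition 8.** *Let $\Lambda>0$ and $t\ge2$. There is a family $(u_y)_{y\in\mathbb R^2}$ in $H^1(\Omega)$ such that $|u_y(x)|$ and $|\nabla_Au_y(x)|$ are square integrable functions of $(x,y)$,*
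$$\int_{\mathbb R^2}|u_y(x)|^2dy\le1\quad\text{for a.e. }x\in\Omega,\tag{8}$$
*and*
$$\int_{\mathbb R^2}\bigl(\Lambda\|u_y\|^2-\|\nabla_Au_y\|^2\bigr)dy>\Bigl(1-\frac1{t^2}\Bigr)\Bigl(\Lambda|\Omega|-\frac{t^2+4}4\,m\Bigr).\tag{9}$$

*Proof.* A dilation of the plane, with $A$ transformed as a $1$-form, preserves $m$ and the magnetic energy. We may therefore assume $\Lambda=t^2/2$. Put
$$\theta=t-1,\qquad c=\Lambda-\tfrac12=\theta+\tfrac12\theta^2=(1-t^{-2})\Lambda .$$

**Step 1: filling the holes.** Choose $\phi_j\in\Phi_j+\mathbb Z$ with $|\phi_j|=\nu_j$. Define $F=\operatorname{curl}A$ in $\Omega$, $F=2\pi\phi_j/|H_j|$ in $H_j$, and $F=0$ elsewhere. Then $F$ is bounded and $\int|F|=m$.

The field $A_0=\nabla^\perp\bigl(\frac1{2\pi}\log|\cdot|*F\bigr)$ is continuous on $\mathbb R^2$ and has curl $F$. By Stokes' theorem, $A-A_0$ is closed in $\Omega$ and has all its periods in $2\pi\mathbb Z$. After a gauge transformation we may thus assume $A=A_0$.

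**Step 2: construction.** Take a square $S\supset\overline\Omega$ with $\theta|S|>m$, and regard $F$ as a function on the corresponding torus $\mathbb T$. Let $w,B$ be given by Lemma 7, and $a,\beta,h$ by Lemma 6. By (6),
$$|\beta|\le\theta,\qquad|h|\le\theta/8,\qquad-\Delta h=B-\beta.\tag{10}$$
Set
$$\rho=e^{-|w|},\qquad\tau=1-\rho^2,\qquad T=\tau\operatorname{sgn}w .$$
These functions belong to $H^1(\mathbb T)\cap L^\infty$, and almost everywhere
$$|\nabla\rho|=\rho|\nabla w|,\qquad\nabla T=2\rho^2\nabla w,\qquad TB=\theta\tau,\qquad|T|<1.\tag{11}$$

For almost every $y$, the field $a_y-\nabla^\perp w\in L^2(S)$ has curl $B-\Delta w=F$. Since $S$ is a square, there is a real $\chi_y\in H^1(S)$ with $A-\nabla\chi_y=a_y-\nabla^\perp w$. Define
$$u_y(x)=e^{i\chi_y(x)}\rho(x)\sqrt{\gamma(x-y)},$$
and put $u_y=0$ for the exceptional $y$. As a product of bounded $H^1$ functions, $u_y$ lies in $H^1(\Omega)$. Writing $z=x-y$, we have
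$$|u_y|^2=\rho^2\gamma(z),\qquad|\nabla_Au_y|^2=\Bigl(\bigl|\nabla\rho-\tfrac12\rho z\bigr|^2+\rho^2|a(x,z)-\nabla^\perp w|^2\Bigr)\gamma(z).$$
These expressions do not involve $\chi_y$ and are integrable in $(x,y)$. The first gives (8). Using $\mathbb Ez=0$ and $\mathbb E|z|^2=2$, we obtain
$$\int_{\mathbb R^2}\bigl(\Lambda|u_y|^2-|\nabla_Au_y|^2\bigr)dy=c-\mathcal E,\tag{12}$$
where
$$\mathcal E=|\nabla\rho|^2+\rho^2\,\mathbb E|a-\nabla^\perp w|^2+c\tau .$$
The function $\mathcal E$ is defined and nonnegative on all of $\mathbb T$. Hence $\int_\Omega\mathcal E\le\int_{\mathbb T}\mathcal E$.

**Step 3: the energy estimate.** In this step all integrals are over $\mathbb T$. By (11),
$$\mathcal E=\nabla T\cdot\nabla w-\nabla^\perp T\cdot\mathbb Ea+\mathbb E|a|^2-\tau\,\mathbb E|a|^2+c\tau .$$
By (7), (11) and $m>0$,
$$\int\nabla T\cdot\nabla w=\int TF-\theta\int\tau<m-\theta\int\tau .$$
By Lemma 6(b),
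$$-\int\nabla^\perp T\cdot\mathbb Ea=\int T(B-\beta).$$
Lemma 6(b), the inequality $\tau(\beta-\theta\operatorname{sgn}w)^2\ge0$ and the identity $TB=\theta\tau$ give
$$\tau\,\mathbb E|a|^2\ge\tfrac12\tau\beta^2\ge\theta T\beta-\tfrac12\theta^2\tau=\tfrac12\theta^2\tau-\theta\,T(B-\beta).$$
When we combine these three relations, the multiples of $\int\tau$ cancel, because $c=\theta+\frac12\theta^2$. With Lemma 6(c) and $1+\theta=t$, we get
$$\int\mathcal E<m+t\int T(B-\beta)+4\int Bh.\tag{13}$$

Since $|\beta|\le\theta$ and $\tau\le2|w|$, we have pointwise
$$T(B-\beta)=\tau\,(\theta-\beta\operatorname{sgn}w)\le2|w|\,(\theta-\beta\operatorname{sgn}w)=2w(B-\beta).$$
By (10) and (7),
$$\int w(B-\beta)=\int\nabla w\cdot\nabla h=\int(F-B)h\le\frac{\theta m}8-\int Bh .$$
Insert this in (13). Since $t\ge2$, and $\int Bh\ge0$ by Lemma 6(c), we find
$$\int\mathcal E<\Bigl(1+\frac{t(t-1)}4\Bigr)m-(2t-4)\int Bh\le\Bigl(1+\frac{t(t-1)}4\Bigr)m .$$
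Finally,
$$1+\frac{t(t-1)}4\le\Bigl(1-\frac1{t^2}\Bigr)\frac{t^2+4}4,$$
since this is equivalent to $t\ge1+4/t^2$. Integrating (12) over $\Omega$ now gives (9). $\square$

## 4. Proofs of the upper bounds

**Proof of Theorem 1.** Apply Proposition 8 with $t=2$ and $\Lambda=2m/|\Omega|$. The right side of (9) vanishes. Hence $\|\nabla_Au_y\|^2<\Lambda\|u_y\|^2$ for some $y$, and so $\lambda_1<\Lambda$. $\square$

**Proof of Theorem 3.** We use Kröger's averaging over plane waves [K]. Fix $q\ge3$ and put
$$t=\sqrt{q+1},\qquad\mu=\frac{(q+5)m}{4|\Omega|},\qquad d=\frac q{q+1}\cdot\frac{|\Omega|}{8\pi}.$$
For $\lambda>\mu$, let $R^2=\lambda-\mu$ and $\Lambda=\lambda-R^2/2$. Take the family $u_y$ of Proposition 8.

Let $(e_i)$ be an orthonormal basis of eigenfunctions. Every $v\in H^1(\Omega)$ satisfies
$$\sum_i(\lambda-\lambda_i)_+|\langle v,e_i\rangle|^2\ge\lambda\|v\|^2-\|\nabla_Av\|^2 .$$
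Take $v=e^{ip\cdot x}u_y$ and integrate over $|p|<R$. On the right, the term linear in $p$ integrates to zero. On the left we use Plancherel's theorem. This gives
$$4\pi^2\sum_i(\lambda-\lambda_i)_+\int_\Omega|u_y|^2|e_i|^2\ge\pi R^2\bigl(\Lambda\|u_y\|^2-\|\nabla_Au_y\|^2\bigr).$$
Integrating in $y$ and using (8) and (9), we obtain
$$\sum_i(\lambda-\lambda_i)_+\ge d\,(\lambda-\mu)_+^2.\tag{14}$$
This also holds trivially for $\lambda\le\mu$.

With $\lambda=\lambda_k$, (14) gives
$$\sum_{i\le k}\lambda_i\le k\lambda_k-d(\lambda_k-\mu)_+^2\le k\mu+\frac{k^2}{4d}.$$
Equivalently,
$$\frac{|\Omega|}k\sum_{i\le k}\lambda_i\le2\pi k\Bigl(1+\frac1q\Bigr)+\frac{q+5}4m .$$
The choice $q=3+\sqrt{8\pi k/m}$ proves (4).

If $\lambda_{k+1}>\mu$, then (14) with $\lambda=\lambda_{k+1}$ gives $k\lambda_{k+1}\ge d\,\lambda_{k+1}(\lambda_{k+1}-2\mu)$. So in all cases $\lambda_{k+1}\le k/d+2\mu$, that is,
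$$|\Omega|\lambda_{k+1}\le8\pi k\Bigl(1+\frac1q\Bigr)+\frac{q+5}2m .$$
The choice $q=3+4\sqrt{\pi k/m}$ proves (5). $\square$

## 5. Sharpness: proof of Theorem 2

A unit lattice of small holes with flux $\nu$ has mean field $2\pi\nu$. We show that its energy is nearly twice this value, by comparison with the gapped component of a Pauli operator. A thin collar of densely packed holes excludes boundary states of lower energy.

Throughout, $C$ denotes absolute constants, and $\delta=\nu\log(1/\nu)$.

**The domain.** Let $L,M\ge3$ be integers, and put
$$Q=(-L-\tfrac14,L+\tfrac14)^2,\qquad Q'=(-L-\tfrac12,L+\tfrac12)^2 .$$
Tile the collar $Q'\setminus Q$ by square cells of side $\ell=1/(4M)$. Round off the corners of $Q'$, within distance $\ell/8$ of each corner, using a fixed profile scaled by $\ell$. This gives a smooth convex domain $U\subset Q'$.

Let $P$ consist of the points of $\mathbb Z^2\cap Q$ and the centres of the cells. Put $r_p=\nu$ for the lattice points and $r_p=\nu\ell$ for the cell centres. The discs $D_p=D(p,r_p)$ have disjoint closures contained in $U$. Fix $\eta=\eta(\nu)\in(0,\frac12)$ with $\tanh(\nu\log\frac1\eta)\ge1-\nu$, and set
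$$\Omega=U\setminus\bigcup_{p\in P}\overline{D(p,\eta r_p)},\qquad A=\nu\sum_{p\in P}\frac{(x-p)^\perp}{|x-p|^2}.$$

In $D_p$, the terms of $A$ coming from the other poles form a gradient $\nabla\vartheta_p$, which can be gauged away. An angular Fourier expansion then gives, for all $v\in H^1(\Omega)$,
$$\int_{D_p\cap\Omega}|v|^2\le\frac{r_p^2}{\nu^2}\int_{D_p\cap\Omega}|\nabla_Av|^2\le\int_{D_p\cap\Omega}|\nabla_Av|^2.\tag{15}$$

**Step 1: moving the flux onto circles.** Let
$$\psi=\nu\sum_{p\in P}\log\max(|x-p|,r_p),\qquad\widetilde A=\nabla^\perp\psi,\qquad\sigma=\Delta\psi .$$
The measure $\sigma$ is uniform, of mass $2\pi\nu$, on each circle $\partial D_p$. We have $\widetilde A=A$ outside the discs, and $\widetilde A=\nabla\vartheta_p$ in $D_p$.

Let $v\in H^1(\Omega)$ vanish near $\partial U$. Write the trace of $e^{-i\vartheta_p}v$ on $\partial D_p$ as a Fourier series with coefficients $c_j$. Define $\tilde v\in H_0^1(U)$ to be $v$ outside the discs, and $e^{i\vartheta_p}$ times the harmonic extension of this trace in $D_p$. Then
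$$\int_{D_p}|\nabla_{\widetilde A}\tilde v|^2+\int_{\partial D_p}|\tilde v|^2d\sigma=2\pi\sum_{j\in\mathbb Z}(|j|+\nu)|c_j|^2 .$$
On the annulus $D_p\cap\Omega$, minimize the energy of each Fourier mode with its outer value prescribed and its inner value free. This gives
$$\int_{D_p\cap\Omega}|\nabla_Av|^2\ge2\pi\sum_{j\in\mathbb Z}|j-\nu|\tanh\bigl(|j-\nu|\log\tfrac1\eta\bigr)|c_j|^2 .$$
For every $j$ we have $|j-\nu|\ge\nu$ and $|j-\nu|\ge\frac{1-\nu}{1+\nu}(|j|+\nu)$. Therefore
$$\int_\Omega|\nabla_Av|^2\ge\frac{(1-\nu)^2}{1+\nu}\Bigl(\int_U|\nabla_{\widetilde A}\tilde v|^2+\int_U|\tilde v|^2d\sigma\Bigr).\tag{16}$$

**Step 2: the Pauli gap.** We compare weights through the oscillation of a scalar potential, as in [EKP]. Let $\phi$ be real and Lipschitz, with $\Delta\phi$ equal to a constant plus uniform measures on finitely many circles. Write $(\Pi_1,\Pi_2)=\nabla-i\nabla^\perp\phi$. For $u\in H^1_0(U)$,
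$$\int|(\Pi_1\mp i\Pi_2)u|^2=\int|\nabla_{\nabla^\perp\phi}u|^2\pm\int|u|^2\,d(\Delta\phi).$$
For smooth $u$ this is integration by parts, and the general case follows from the trace theorem. Moreover $\Pi_1-i\Pi_2=e^\phi(\partial_1-i\partial_2)e^{-\phi}$. Using both signs with $u=e^\phi f$, we get
$$\mathcal P_\phi(f):=\int e^{2\phi}|(\partial_1-i\partial_2)f|^2=\int|\nabla_{\nabla^\perp\phi}u|^2+\int|u|^2d(\Delta\phi)\ge2\int|u|^2d(\Delta\phi).\tag{17}$$

Let $g$ be a fixed $\mathbb Z^2$-periodic solution of $\Delta g=2\pi\bigl(1-\sum_{p\in\mathbb Z^2}\delta_p\bigr)$, where $\delta_p$ is the Dirac mass at $p$. Let $W(x)$ be $\nu$ times the mean of $g$ over the circle of radius $\nu$ about $x$. Since $g+\log|x|$ is smooth on $(-1,1)^2$, the periodic function $W$ is Lipschitz, and
$$W(x)=-\nu\log\max(|x|,\nu)+O(\nu)\quad\text{on }[-\tfrac12,\tfrac12]^2 .$$
Thus $\max W-\min W\le C\delta$.

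In $U$, the singular part of $\Delta W$ cancels the part of $\sigma$ that comes from the lattice points. The part that comes from the cells is nonnegative. Hence $\Delta(\psi+W)\ge2\pi\nu$ in $U$. With $f=e^{-\psi}\tilde v$, (17) gives
$$\int_U|\nabla_{\widetilde A}\tilde v|^2+\int_U|\tilde v|^2d\sigma=\mathcal P_\psi(f)\ge e^{-2\max W}\,\mathcal P_{\psi+W}(f)\ge4\pi\nu\,e^{-C\delta}\int_U|\tilde v|^2 .$$
Together with (16), this controls the $L^2$ norm of $v$ outside the discs, and (15) controls it inside them. So every $v\in H^1(\Omega)$ vanishing near $\partial U$ satisfies
$$\|\nabla_Av\|^2\ge\Lambda_0\|v\|^2,\qquad\frac1{\Lambda_0}=1+\frac{(1+\nu)e^{C\delta}}{4\pi\nu(1-\nu)^2}.\tag{18}$$
Note that $4\pi\nu(1-C\delta)\le\Lambda_0\le1$, and that $\Lambda_0$ does not depend on $L$ or $M$.

**Step 3: the outer boundary.** Up to similarity and gauge, there are only two perforated cells: the ordinary one and the corner one. Each has non-integer flux, so its first magnetic Neumann eigenvalue is positive. By scaling, there is $c_\nu>0$, depending only on $\nu$, such that
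$$\int_{\Omega\setminus Q}|u|^2\le\frac{\ell^2}{c_\nu}\|\nabla_Au\|^2\qquad\text{for all }u\in H^1(\Omega).$$
Fix $M$ so large that $\varepsilon:=\ell^2/c_\nu\le\nu/65$.

Let $u$ be a normalized ground state on $\Omega$, with eigenvalue $\lambda$. Choose a Lipschitz function $\chi$ equal to $1$ on $Q$ and to $0$ outside $(-L-\frac38,L+\frac38)^2$, with $|\nabla\chi|\le8$. Testing the eigenvalue equation with $\chi^2u$ gives
$$\|\nabla_A(\chi u)\|^2=\lambda\|\chi u\|^2+\|u\nabla\chi\|^2 .$$
We may take $0\le\chi\le1$. Then (18) yields
$$\Lambda_0(1-\varepsilon\lambda)\le\Lambda_0\|\chi u\|^2\le\|\nabla_A(\chi u)\|^2\le\lambda+64\varepsilon\lambda .$$
Hence, uniformly in $L$,
$$\lambda_1(\Omega,A)\ge\frac{\Lambda_0}{1+\nu}\ge4\pi\nu(1-C\delta).\tag{19}$$
Now let $L\to\infty$ with $\nu$ and $M$ fixed. Then $n=(2L+1)^2+O(L)$ and $|\Omega|/n\to1-\pi\eta^2\nu^2$. Together with (19), this proves the first assertion of Theorem 2.

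**Step 4: convex domains.** Replace each pole of $A$ by a smooth nonnegative radial field of the same flux, supported in its hole. This gives a smooth potential $A^*$ on $\overline U$ that equals $A$ on $\Omega$. The pair $(U,A^*)$ has $m=2\pi n\nu$.

For $u\in H^1(U)$, apply the scaled Poincaré inequality
$$\int_{D(p,r)}f^2\le C\int_{D(p,2r)\setminus D(p,r)}f^2+Cr^2\int_{D(p,2r)}|\nabla f|^2$$
with $f=|u|$ and $r=\eta r_p$. By (15) and the diamagnetic inequality $|\nabla|u||\le|\nabla_{A^*}u|$, we get
$$\int_{U\setminus\Omega}|u|^2\le C\int_U|\nabla_{A^*}u|^2 .$$
Therefore $\lambda_1(U,A^*)^{-1}\le\lambda_1(\Omega,A)^{-1}+C$. By (19), for large $L$,
$$\lambda_1(U,A^*)\,|U|\ge2m\,(1-C\delta).$$
Letting $\nu\to0$ completes the proof. $\square$
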